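# Cluster-correlation ansatz with guaranteed accuracy for interacting atoms in arbitrary one-dimensional confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trial ground states of trapped one-dimensional atoms are usually products of pair-correlation functions, whose accuracy is tested numerically trap by trap. We prove that in some traps every such product misses the ground-state energy by a fixed fraction, at arbitrarily large particle numbers. We then replace pairs by overlapping clusters of $k+1$ consecutive atoms and prove that the relative energy error tends to zero with $k$, uniformly in the trap, the particle number and the repulsion. The error is at most $1/k$ for impenetrable bosons, $O(1/k)$ at intermediate and strong coupling, and $O(k^{-1/7})$ over all couplings. Bosonic states with this accuracy follow from a convex minimization over few-body functions. For two-component fermions the error is $O(1/k)$ at every repulsion.

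---

Ultra-cold atoms can be held in quasi-one-dimensional traps with control over their number, their interactions and the shape of the potential [1,2]. Exact solutions cover only a small part of this range: impenetrable bosons, known as the Tonks–Girardeau (TG) gas [3], two atoms in a harmonic trap [4], and homogeneous systems [5]. Density functionals give the exact energy asymptotically, when the particle number tends to infinity in a trap of fixed shape [6].

Elsewhere one uses trial states, either interpolating between solvable limits [7] or of the Jastrow pair-product form [8,9]. Kościk, Płodzień and Sowiński [10] freed the pair function from the two-body solution and applied it to bosons, including an anharmonic trap, and to fermionic mixtures. Position-dependent pair functions extended this approach to double wells [11]. Recently, a pair product for $10^3$ harmonically trapped bosons was found to stay within $1.8\%$ of the local-density energy at all couplings [12]. Continuum tensor networks reach high numerical precision as well [13,14]. To our knowledge, none of these variational families has been given an a priori error bound valid for all traps, particle numbers and couplings.

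Here we construct a family with such a bound, and show that no pair product can match it.

We set $\hbar=m=1$ and take $N\ge2$ atoms with the Hamiltonian
$$
\mathcal H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad 0\le g\le\infty . \tag{1}
$$
The trap is any measurable $V:\mathbb R\to[0,\infty]$ that tends to infinity at large $|x|$ and admits states of finite energy. Energies $\mathcal E[\Psi]$ are understood as quadratic forms, so trial functions need not obey the contact condition pointwise. At $g=\infty$ they must vanish at contact.

We write $\Psi_G$, $E$ and $T\le E$ for the normalized ground state, its energy and its kinetic energy, and we put
$$
\varepsilon=E/N,\qquad L=\varepsilon^{-1/2},\qquad \eta=gL .
$$
The letters $C,c$ denote positive numerical constants. They may change from line to line, but never depend on $V$, $N$, $g$ or the cluster size. We begin with spinless bosons, for which we take $\Psi_G\ge0$.

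The bosonic trial states of refs. [9–12] all have the form
$$
\Psi=\prod_i\varphi(x_i)\prod_{i<j}\Phi(x_i,x_j). \tag{2}
$$
This form has a limitation that no optimization removes. *There is $c_0>0$ such that, for every $N$ divisible by three, there is a trap in which every state (2) has energy at least $(1+c_0)E$ at $g=\infty$.*

To prove it, we start with three atoms in the solvable potential of ref. [15],
$$
V_0(x)=\frac{x^2}{2}+4+\frac{4(2x^2-1)}{(2x^2+1)^2}\ \ge 0,
$$
whose levels we call $\omega_0<\omega_1<\dots$. Substitution and node counting show that the three lowest orbitals are $e^{-x^2/2}/(2x^2+1)$ multiplied by
$$
1,\qquad 2x^3+3x,\qquad 4x^4+4x^2-1 .
$$
By the Bose–Fermi mapping [3], the ground state is nondegenerate and has energy $E_*=\omega_0+\omega_1+\omega_2$. Up to one-body factors it equals $|D(x,y,z)|$, where $D$ is the determinant of these three polynomials. The degree of $D$ is seven.

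Every three-particle state (2) obeys the identity known in statistics as the absence of three-factor interaction,
$$
\begin{aligned}
&\Psi(x,y,z)\Psi(x',y',z)\Psi(x',y,z')\Psi(x,y',z')\\
&\qquad=\Psi(x',y,z)\Psi(x,y',z)\Psi(x,y,z')\Psi(x',y',z').
\end{aligned} \tag{3}
$$
Suppose the energies of a sequence of such states tended to $E_*$. Up to phases, a subsequence would converge to the ground state almost everywhere, so the polynomial $D^2$ would obey (3). Fixing the primed variables at a point where $D\neq0$, we find that each irreducible factor of $D$ depends on at most two variables.

The cyclic permutation of $x,y,z$ preserves $D$ and fixes no such factor. The factors therefore come in triples of equal degree, which is impossible in degree seven. Hence all states (2) have energy at least $E_*+\delta$ for some $\delta>0$. We may assume $\delta\le(\omega_3-\omega_2)/2$.

Now cut $V_0$ off with hard walls so distant that the three-atom energy is at most $E_*+\delta/2$. Let the trap consist of $N/3$ disjoint copies of this well, so that $E\le (N/3)(E_*+\delta/2)$. When the atoms outside one well are held fixed, a state (2) is again of the form (2) in the $n$ atoms inside. Their energy is at least $\sum_{j<n}\omega_j$, and at least $E_*+\delta$ if $n=3$. For every $n$ it is thus at least
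$$
E_*+\delta+\tfrac12(\omega_2+\omega_3)(n-3).
$$
Summing over the wells gives $(N/3)(E_*+\delta)$, which proves the claim.

To go beyond pair products we use the ordering of atoms on a line. For $x_1<\dots<x_N$ we take
$$
\Psi(x_1,\dots,x_N)=\prod_{j=1}^{N-k}F_j(x_j,x_{j+1},\dots,x_{j+k}), \tag{4}
$$
and we extend $\Psi$ to other orderings by symmetry. Let $E_k$ be the infimum of the energy over these states. Then $E_1\ge E_2\ge\dots\ge E_{N-1}=E$, and $k=1$ already includes every pure condensate.

Products of overlapping factors are known on lattices as entangled-plaquette or correlator product states [16]. Pair products restricted to near neighbours solve the truncated Calogero models [17]. Related Markov approximations of spin states have been studied numerically [18] and under assumptions of rapid decorrelation [19]. Our contribution is the following unconditional guarantee, together with a construction that attains it.

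*For every trap and every $N$,*
$$
\sum_{k=1}^{N-1}(E_k-E)\le
\begin{cases}
T, & g=\infty,\\[2pt]
C(1+\eta^{-2})\,E, & 0<g<\infty .
\end{cases} \tag{5}
$$
*By monotonicity, $E_k\le(1+1/k)E$ in the TG gas, and $E_k\le(1+C/k)E$ whenever $\eta\ge1$. Moreover, for all $0\le g\le\infty$,*
$$
E\le E_k\le\big(1+Ck^{-1/7}\big)E . \tag{6}
$$

Thus one cluster size gives a prescribed accuracy in all systems at once. In the traps built above, any fixed $k>1/c_0$ does strictly better than every state (2), however large $N$ is.

We first describe the construction. A nonnegative bosonic state corresponds to the probability density $P=N!\,\Psi^2$ of the ordered positions. For a window $W=[a,b]$ of consecutive labels, let $P_W$ be the density of $x_a<\dots<x_b$. The energy is $\mathcal T[P]+\mathcal U$, where
$$
\mathcal T[P]=\frac18\sum_j\int\frac{(\partial_jP)^2}{P},\qquad
\mathcal U=\sum_{j=1}^N\int VP_{[j,j]}+\frac g2\sum_{j=1}^{N-1}\int P_{[j,j+1]}(x,x)\,dx . \tag{7}
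$$
The same formula defines $\mathcal T[P_W]$. Quotients are set to zero where the denominator vanishes. At $g=\infty$ the last term is replaced by the constraint that $P_{[j,j+1]}$ vanish at contact.

We now forget the $N$-body density. Take any *consistent family* of order $K\le N-1$. This means one probability density $P_W$ with finite $\mathcal T[P_W]$ for each window of $K+1$ labels, such that neighbouring densities have the same marginal on their overlap.

The densities of shorter windows are then well defined, and they also have finite $\mathcal T$. Indeed, when $x_b$ is integrated out, $\partial_{b-1}$ becomes $\partial_{b-1}+\partial_b$ under the integral and the other derivatives are unchanged, so the Cauchy–Schwarz inequality applies. The left end is treated in the same way.

For each $k\le K$ we glue these densities into a Markov chain,
$$
Q_k=P_{[1,k+1]}\prod_{j=2}^{N-k}\frac{P_{[j,j+k]}}{P_{[j,j+k-1]}} . \tag{8}
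$$
Each quotient is a conditional density of $x_{j+k}$ given its $k$ predecessors. By induction, $Q_k$ is normalized and has the marginal $P_W$ on every window of at most $k+1$ labels. The state $\Psi_k=\sqrt{Q_k/N!}$ has the form (4), and its potential and interaction energy $\mathcal U$ does not depend on $k$.

Its kinetic energy also reduces to few-body integrals:
$$
\mathcal T[Q_k]\le\sum_{j=1}^{N-k}\mathcal T[P_{[j,j+k]}]-\sum_{j=2}^{N-k}\mathcal T[P_{[j,j+k-1]}], \tag{9}
$$
with equality for $k\ge2$. Analogous decompositions are known for the entropy [20] and for the parametric Fisher information of Markov processes [21]. Here the boundaries $x_j=x_{j+1}$ must also be taken into account.

Consider one gluing step $r=pq/m$, where $p$ is the density already built on $[1,j+k-1]$, $q=P_{[j,j+k]}$ and $m=P_{[j,j+k-1]}$. The gradient of $\sqrt{pq/(m+\tau)}$ is bounded in $L^2$ by the sum of the gradient norms of $\sqrt p$, $\sqrt q$ and $\sqrt m$. Letting $\tau\downarrow0$ and using dominated convergence shows that $\sqrt r\in H^1$ and justifies the product rule.

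A variable outside the overlap contributes to $\mathcal T[r]$ exactly as it does to $\mathcal T[p]$ or $\mathcal T[q]$. For $x_i$ in the overlap, put
$$
s=\partial_i\ln m,\qquad \alpha=\partial_i\ln(p/m),\qquad \beta=\partial_i\ln(q/m).
$$
Then
$$
(\partial_i\ln r)^2=(s+\alpha)^2+(s+\beta)^2-s^2+2\alpha\beta .
$$
Given the overlap variables, $\alpha$ and $\beta$ are independent. Their conditional means follow by differentiating $m=\int p$ and $m=\int q$. The mean of $\alpha$ vanishes unless $i=j$, where the moving integration limit makes it nonpositive. The mean of $\beta$ vanishes unless $i=j+k-1$, where it is nonnegative.

The average of $\alpha\beta$ is therefore zero for $k\ge2$ and nonpositive for $k=1$. This gives $\mathcal T[r]\le\mathcal T[p]+\mathcal T[q]-\mathcal T[m]$, with equality for $k\ge2$, and (9) follows by induction.

The central observation is that (9) telescopes in the cluster size. Let a window of length $n$ slide along the labels, including positions where it overhangs an end, and define
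$$
S_n=\sum_{i=2-n}^{N}\mathcal T\big[P_{[i,\,i+n-1]\cap[1,N]}\big].
$$
The overhanging terms of $S_{k+1}$ are those of $S_k$ together with $\mathcal T[P_{[1,k]}]$ and $\mathcal T[P_{[N-k+1,N]}]$. Hence the right-hand side of (9) equals $S_{k+1}-S_k$. Summing over $k$ and dropping $-S_1$, we obtain
$$
E\le E_K\le\frac1K\sum_{k=1}^K\mathcal E[\Psi_k]\le\mathcal F_K:=\frac{S_{K+1}}{K}+\mathcal U . \tag{10}
$$

The negative terms of (9) have disappeared. Since $\mathcal T$ is convex, while $\mathcal U$ and the consistency conditions are linear, minimizing $\mathcal F_K$ is a convex problem. Its unknowns are $N-K$ functions of $K+1$ variables, each constrained only by its neighbours. The variational procedure is to minimize $\mathcal F_K$, choose the $k\le K$ with the smallest $S_{k+1}-S_k$, and form (8). The resulting normalized state has energy at most $\mathcal F_K$, and no $N$-dimensional integral is needed.

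To bound the outcome, we evaluate $\mathcal F_K$ on the marginals of the exact ground state. Write $\langle\cdot\rangle$ for averages with weight $\Psi_G^2$, and put $\sigma_j=2\partial_j\Psi_G/\Psi_G$, so that $T=\frac18\sum_j\langle\sigma_j^2\rangle$. If $W$ contains $j$ and its neighbours, differentiation under the integral gives the conditional average
$$
\partial_j\ln P_W=\langle\sigma_j\,|\,x_W\rangle . \tag{11}
$$

If $j$ is the right end of $W$, there is an additional boundary term from $x_{j+1}=x_j$. We convert it into a volume term using $\chi(t)=\max(1-t/L,0)$. In the variables $x_i$ with $i>j$, consider the vector field with components $\chi(x_i-x_j)P$. It is tangent to all faces $x_i=x_{i+1}$, and its flux through the face $x_{j+1}=x_j$ is exactly this boundary term. The divergence theorem gives
$$
\partial_j\ln P_W=\langle\sigma_j+a_j^+\,|\,x_W\rangle,\qquad
a_j^+=\sum_{i>j}\big[\chi(x_i-x_j)\sigma_i+\chi'(x_i-x_j)\big]. \tag{12}
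$$
At a left end the same holds with the mirror-image expression $a_j^-$.

Each label occurs in $K+1$ terms of $S_{K+1}$. It lies once at each end of the sliding window, and (11) applies in the other $K-1$ terms. Jensen's inequality, used as in the superadditivity of Fisher information [22], yields
$$
S_{K+1}\le(K-1)T+B,\qquad B=\frac18\sum_{j}\sum_{\pm}\big\langle(\sigma_j+a_j^\pm)^2\big\rangle .
$$
Inserting this in (10), we arrive at
$$
\inf\mathcal F_K\le E+\frac{B-T}{K},\qquad
\sum_{k=1}^{N-1}\big(\mathcal E[\Psi_k]-E\big)\le B-T . \tag{13}
$$
In the second inequality the $\Psi_k$ are glued from the exact marginals. These states reproduce the exact density profile, the exact interaction energy and the exact distribution of any $k+1$ consecutive atoms.

In the TG gas, $P$ vanishes at contact and (11) holds at the ends too. We may then replace $a_j^\pm$ by zero, so that $B=2T$. This proves the first line of (5).

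For finite repulsion we must control the end terms. Let $n_i$ be the number of atoms within distance $2L$ of $x_i$, including atom $i$, and set
$$
R=\sum_i\big\langle n_i^2(\sigma_i^2+\varepsilon)\big\rangle .
$$
We have $|a_j^\pm|\le\sum_{|x_i-x_j|<L}(|\sigma_i|+1/L)$. A given atom $i$ enters at most $n_i$ of these sums, and each of them has at most $n_i$ terms. The Cauchy–Schwarz inequality gives $\sum_j\langle(a_j^\pm)^2\rangle\le2R$, and hence $B\le2R$. The second line of (5) thus follows from
$$
R\le C\nu^2E,\qquad \nu=1+1/\eta . \tag{14}
$$

We prove (14) in three steps, returning to unordered coordinates. We use three standard facts. The lowest energy among functions of no particular symmetry is the bosonic one. The density $\rho$, normalized to the particle number, obeys the Hoffmann-Ostenhof inequality [23]
$$
\big[(\sqrt\rho\,)'(x)\big]^2\le\tfrac14\sum_i\langle\sigma_i^2\,\delta(x-x_i)\rangle . \tag{15}
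$$
Finally, for bounded Lipschitz $w$ the Schrödinger equation implies [24]
$$
\mathcal E[w\Psi_G]=E\langle w^2\rangle+\tfrac12\langle|\nabla w|^2\rangle . \tag{16}
$$

The first step is a local exclusion bound of the kind used in ref. [25]. Define
$$
e_i=\frac{\sigma_i^2}{16}+g\sum_{j\ne i}\delta(x_i-x_j),
$$
so that $\sum_i\langle e_i\rangle\le2E$. Divide the line into cells $J$ of length $\ell$. For any $y\in J$ and any real function $\phi$,
$$
\int_J\phi^2\le2\ell\,\phi(y)^2+\ell^2\int_J\phi'^2 .
$$
Fix an assignment $A$ of atoms to cells, with $n_J$ atoms in $J$. Apply this inequality in the variable $x_i\in J$, and average $y$ over the other atoms of the cell. If $n_J\ge\nu_\ell:=1+1/(2g\ell)$, the result is $\langle\mathbf 1_A\rangle\le4\ell^2\langle\mathbf 1_Ae_i\rangle$. Consequently, for every $n_J$ and in any state,
$$
\Big\langle\mathbf 1_A\sum_{x_i\in J}e_i\Big\rangle\ge\frac{n_J-\nu_\ell}{4\ell^2}\,\langle\mathbf 1_A\rangle . \tag{17}
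$$

The second step bounds the chemical potential. Let $\tilde\Psi$, $\tilde\rho$ and $\tilde E$ refer to the ground state of $n=N-1$ atoms. We claim that
$$
\mu:=E-\tilde E\le C\varepsilon . \tag{18}
$$
All terms of (1) are nonnegative, so $\tilde E\le E\le2n\varepsilon$. Take $\ell=L/8$, and let $N_J$ and $E_J$ be the averages of $n_J$ and $\sum_{x_i\in J}e_i$ in $\tilde\Psi$. Since $\sum_JE_J\le4n\varepsilon$, the cells with $E_J\le8\varepsilon N_J$ carry at least half of the mass of $\tilde\rho$. In such a cell (17) gives $N_J\le2\nu_\ell\le8\nu$, and (15) gives
$$
\sup_J\tilde\rho\le 2N_J/\ell+8\ell E_J\le\lambda:=192\,\nu/L .
$$

Define a normalized orbital by $u^2=\min(\tilde\rho,\lambda)/Z$. Then $Z\ge n/2$ and $u^2\le2\lambda/n$. By (15), the one-body energy of $u$ is at most $\tilde E/Z\le4\varepsilon$.

If $\eta\le1$, the trial state $\tilde\Psi\,u(y)$ gives $\mu\le4\varepsilon+2g\lambda\le C\varepsilon$.

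If $\eta>1$, multiply this state by $\min\big(1,\,8\lambda\min_i|y-x_i|\big)$, which removes the interaction of the added atom. The factor differs from one on a set of $y$ of length at most $n/(4\lambda)$, so the squared norm remains at least $1/2$. Applying (16) to $\tilde\Psi$ at fixed $y$ gives $\mu\le2\big[8\varepsilon+\frac32(8\lambda)^2\big]\le C\varepsilon$. This proves (18).

The third step shows that dense clusters are rare in the ground state. In $\mathcal E[w\Psi_G]$, the atoms other than $i$ contribute at least $\tilde E\langle w^2\rangle$. Also,
$$
|\partial_i(w\Psi_G)|^2\ge\tfrac12w^2|\partial_i\Psi_G|^2-|\partial_iw|^2\Psi_G^2 .
$$
Together with (16), these facts give
$$
\langle w^2e_i\rangle\le\mu\langle w^2\rangle+\langle|\nabla w|^2\rangle .
$$
Fix a point $z$ and put $\theta_i=\exp(-|x_i-z|/L)$, $M=\sum_i\theta_i$ and $w=\theta_i^{1/2}M$. Then $|\nabla w|^2\le\varepsilon\theta_i(M^2/2+2M)$. Summing over $i$ and using (18), we get
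$$
\Big\langle M^2\sum_i\theta_ie_i\Big\rangle\le C\varepsilon\langle M^3+M^2\rangle . \tag{19}
$$

Now take cells of length $\ell=\kappa L$ with $\kappa\le1$. Moving each atom to the centre of its cell changes $\theta_i$ and $M$ only by a bounded factor, so (17) can be applied with these frozen weights. The values of $\theta$ at the cell centres sum to at most $C/\kappa$, and $\nu_\ell\le\nu/\kappa$. The left-hand side of (19) is therefore at least
$$
\varepsilon\kappa^{-2}\big[c\langle M^3\rangle-C\kappa^{-2}\nu\langle M^2\rangle\big],
$$
with $c$ and $C$ independent of $\kappa$. Choosing $\kappa$ to be a small enough numerical constant gives $\langle M^3\rangle\le C\nu\langle M^2\rangle$. Since $\langle M^2\rangle^2\le\langle M\rangle\langle M^3\rangle$ and $\langle M\rangle^2\le\langle M^2\rangle$, it follows that
$$
\langle M\rangle\le C\nu,\qquad \langle M^2\rangle\le C\nu\langle M\rangle,\qquad \langle M^3\rangle\le C\nu^2\langle M\rangle . \tag{20}
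$$

Returning to (19), we find
$$
\Big\langle M^2\sum_i\theta_i(\sigma_i^2+\varepsilon)\Big\rangle\le C\varepsilon\nu^2\langle M\rangle .
$$
Integrate this over $z$. On the right, $\int M\,dz=2LN$. On the left, $\theta_iM^2\ge cn_i^2$ whenever $|z-x_i|\le L$. This proves (14) and completes the proof of (5).

The bound (5) deteriorates at weak coupling, but there a condensate is already accurate. *For $\eta\le1$, the best condensate state has energy at most $(1+C\eta^{1/3})E$ in every trap.* The case $g=0$ is immediate. For $g>0$ define
$$
f(r)=\sum_{i\ne j}\langle\delta(x_i-x_j-r)\rangle,\qquad f_0(r)=\int\rho(x+r)\rho(x)\,dx .
$$
By (15), the condensate with orbital $\sqrt{\rho/N}$ has energy at most $E+\frac g2[f_0(0)-f(0)]$.

Both $h=f$ and $h=f_0$ satisfy
$$
\int_{-L}^Lh\le CN\nu,\qquad \int_{-L}^L\frac{h'^2}{h}\le\frac{CN\nu}{L^2}. \tag{21}
$$
For $f$, the Cauchy–Schwarz inequality bounds the two integrals by $\sum_i\langle n_i\rangle\le L\sqrt{NR}$ and $\sum_i\langle n_i\sigma_i^2\rangle\le\sqrt{8TR}$, and (14) applies. For $f_0$, they are bounded by $Nm_*$ and $m_*\int\rho'^2/\rho\le8Tm_*$. Here $m_*=\sup_z\int_{z-L}^{z+L}\rho$, which is at most $C\nu$ by (20).

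From (21) we first obtain $h\le CN\nu/L$ on $[-L,L]$, and then
$$
|h(r)-h(0)|\le\Big(|r|\sup_{[-L,L]} h\int_{-L}^L\frac{h'^2}{h}\Big)^{1/2}\le\frac{CN\nu}{L}\sqrt{\frac{|r|}{L}} . \tag{22}
$$
For $b\le L$, let $t_b(r)=b^{-1}\max(1-|r|/b,0)$, which has unit integral. The number of atoms in $[x,x+b]$ has nonnegative variance, so
$$
\int t_b\,(f-f_0)\,dr+\frac Nb=\frac1{b^2}\int\operatorname{Var}\big(n_{[x,x+b]}\big)\,dx\ge0 .
$$
Combining this with (22), and using $\eta\nu\le2$, gives
$$
g\,[f_0(0)-f(0)]\le E\Big(\frac{\eta L}{b}+C\sqrt{\frac bL}\,\Big).
$$
The choice $b=\eta^{2/3}L$ proves the claim.

We use the condensate when $\eta\le k^{-3/7}$, and (5) otherwise. In both cases the relative error is at most $Ck^{-1/7}$, which establishes (6). The condensate energy is convex in the density, so both candidate states come from convex problems.

We turn last to a mixture of $N_\uparrow+N_\downarrow$ fermions. The factors in (4) now also depend on the spins of their $k+1$ atoms, and $\Psi$ is extended by antisymmetry. *For every trap, all $N_\uparrow,N_\downarrow$ and all $g\ge0$,*
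$$
E_k\le E+\frac{384\,T}{k}\le\Big(1+\frac{384}{k}\Big)E . \tag{23}
$$
The gluing (8) need not preserve continuity where opposite spins cross. We use instead a variant of the localization formula [24], with walls that follow the atoms.

Let $u_1\le\dots\le u_N$ be the ordered positions, and let $1\le b\le N-2$. For $y\in(u_b,u_{b+2})$, let $d_b(y)$ be the distance from $y$ to the nearest atom, and set $d_b=0$ elsewhere. If $r$ and $r'$ are the two gaps in this interval, then
$$
Z_b=\int d_b^2\,dy=\frac{r^3+r'^3}{12}\ge\frac{(r+r')^3}{48}.
$$
Put $\xi_b=d_b/\sqrt{Z_b}$. Normalization removes from each derivative its component along $d_b$. The gradient with respect to the atomic positions therefore satisfies
$$
\int|\nabla\xi_b|^2dy\le\frac1{Z_b}\int|\nabla d_b|^2dy=\frac{r+r'}{Z_b}\le\frac{48}{(u_{b+2}-u_b)^2}. \tag{24}
$$

Any three consecutive atoms include two that are neighbours within the same spin component, and each such pair lies in at most two triples. The wave function vanishes when the two atoms meet. Applying Hardy's inequality $\int_0^a|\phi|^2/t^2\le4\int_0^a|\phi'|^2$ to the right-hand atom of each pair gives
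$$
\sum_b\big\langle(u_{b+2}-u_b)^{-2}\big\rangle\le16\,T . \tag{25}
$$

Choose the residue class of $b$ modulo $k$ that contributes least to (25). Let $\xi_{\boldsymbol y}=\prod_b\xi_b(y_b)$, with the product taken over this class. This function is symmetric in the atoms. Since $\int\xi_b^2\,dy=1$ and $\int\xi_b\nabla\xi_b\,dy=0$, all cross terms vanish, and (24) and (25) give
$$
\int\|\xi_{\boldsymbol y}\Psi_G\|^2\,d\boldsymbol y=1,\qquad
\int\mathcal E[\xi_{\boldsymbol y}\Psi_G]\,d\boldsymbol y\le E+\frac12\cdot48\cdot\frac{16\,T}{k}.
$$
Hence, for some $\boldsymbol y$, the normalized state $\xi_{\boldsymbol y}\Psi_G$ has energy at most $E+384\,T/k$.

This state vanishes whenever an atom touches a wall $y_b$. The wall $y_b$ has $b$ or $b+1$ atoms on its left, so none of the resulting intervals holds more than $k+1$ atoms. Different occupations of the intervals are not coupled. For the best such occupation, the product of the interval ground states therefore has no higher energy. It has the form (4), which proves (23).

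In summary, pair-correlation states retain a finite relative energy error in some traps, whereas products over consecutive clusters converge uniformly over traps, particle numbers and repulsive couplings. This holds for bosons and for two-component fermions, and it needs neither a spectral gap nor a smooth potential. For bosons, the states follow from convex few-body problems.

These are worst-case guarantees, and we report no numerical tests. Outside the bosonic TG limit the constants are not optimized, and we do not claim that the exponent $1/7$ is sharp. At small $k$ and in nearly harmonic traps, the compact states of refs. [10–12] may remain more accurate. The cost of representing the factors $F_j$ also grows rapidly with $k$, although their number grows only linearly with $N$.

**References**

[1] T. Kinoshita, T. Wenger and D. S. Weiss, Science 305 (2004) 1125.

[2] F. Serwane et al., Science 332 (2011) 336.

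[3] M. Girardeau, J. Math. Phys. 1 (1960) 516.

[4] T. Busch, B.-G. Englert, K. Rzążewski and M. Wilkens, Found. Phys. 28 (1998) 549.

[5] E. H. Lieb and W. Liniger, Phys. Rev. 130 (1963) 1605.

[6] E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. 244 (2004) 347.

[7] M. E. S. Andersen et al., Sci. Rep. 6 (2016) 28362.

[8] R. Jastrow, Phys. Rev. 98 (1955) 1479.

[9] I. Brouzos and P. Schmelcher, Phys. Rev. Lett. 108 (2012) 045301.

[10] P. Kościk, M. Płodzień and T. Sowiński, EPL 123 (2018) 36001, arXiv:1804.06342.

[11] P. Kościk, A. Kuroś, A. Pieprzycki and T. Sowiński, Sci. Rep. 11 (2021) 13168, arXiv:2104.07953.

[12] D. A. Hryniuk, M. Pańtak and K. Rzążewski, arXiv:2611.40167.

[13] A. Shankar, K. Van Acoleyen and J. Haegeman, arXiv:2606.14873.

[14] Q. Yang and P. Corboz, arXiv:2612.22328.

[15] J. F. Cariñena, A. M. Perelomov, M. F. Rañada and M. Santander, J. Phys. A 41 (2008) 085301.

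[16] F. Mezzacapo, N. Schuch, M. Boninsegni and J. I. Cirac, arXiv:0905.3898; H. J. Changlani, J. M. Kinder, C. J. Umrigar and G. K.-L. Chan, arXiv:0907.4646.

[17] S. R. Jain and A. Khare, Phys. Lett. A 262 (1999) 35; S. M. Pittman, M. Beau, M. Olshanii and A. del Campo, arXiv:1606.00895.

[18] J. E. Moussa, arXiv:2003.04171.

[19] M. Aizenman and S. Warzel, arXiv:2406.10194.

[20] R. Kikuchi, Phys. Rev. 81 (1951) 988. For convex free-energy bounds from consistent marginals, see D. Poulin and M. B. Hastings, Phys. Rev. Lett. 106 (2011) 080403.

[21] M. Radaelli, G. T. Landi, K. Modi and F. C. Binder, arXiv:2206.00463.

[22] E. A. Carlen, J. Funct. Anal. 101 (1991) 194.

[23] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A 16 (1977) 1782.

[24] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).

[25] D. Lundholm and J. P. Solovej, Ann. Henri Poincaré 15 (2014) 1061.
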